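\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cX{{\mathcal X}}
\newcommand\bV{{\mathbb V}}
\newcommand\bX{{\mathbb X}}
\newcommand\bbZ{{\mathbb Z}}
\newcommand\bi{{\mathbf i}}
\newcommand\bC{\bar C}
\newcommand\tA{\widetilde{\mathcal A}}
\newcommand\modi{{\bar\imath}}
\newcommand\modj{{\bar\jmath}}
\newcommand\ot{\otimes}
\newcommand\otk{\otimes_k}

\begin{document}

\title[Permanence of type]{A Short Proof of Permanence of Type for Iterated Loop Algebras}
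\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison, Berman and Pianzola proved that the loop construction preserves the class of nonzero prime perfect algebras that are finitely generated over their centroids, and that it preserves their type. We give a short proof of this theorem in its full generality. The type of such an algebra can be read off from any finite dimensional central simple algebra that it spans, and forming a loop algebra only adjoins an indeterminate to the field of scalars. The proof needs neither descent nor a computation of the centroid.
\end{abstract}

\maketitle

\section{Introduction}

Kac's realization of affine Kac-Moody Lie algebras starts from a finite dimensional simple Lie algebra and applies the loop construction once \cite[Ch.~8]{K}. To reach extended affine Lie algebras of higher nullity it is natural to apply the construction several times. One then wants to know how much of the original algebra can be recovered from the result.

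Allison, Berman and Pianzola studied this question in \cite{ABP1}. They work with \emph{pfgc} algebras, which are the nonzero perfect algebras that are finitely generated as modules over their centroids. To each prime pfgc algebra in a suitable variety they attach a \emph{type}. For a Lie algebra in characteristic $0$ this amounts to a connected Dynkin diagram. Their theorem on permanence of type \cite[Theorem~8.16]{ABP1} says that an iterated loop algebra based on a prime pfgc algebra is again prime and pfgc, and has the same type as its base. It was later used in the classification of multiloop Lie algebras of nullity~$2$ \cite{ABP2}.

The proof in \cite{ABP1}, which is the only one known to us, has several stages. Two base change results for centroids are combined with faithfully flat descent to find the centroid of a loop algebra. Finite generation and primeness are also obtained by descent. The centroid of an iterated loop algebra is then determined, and a canonical form for elements is used to untwist the algebra by a free extension of that centroid. The equality of types is deduced from this untwisting.

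All of these stages can be avoided. We show that a pfgc algebra over $k$ is prime of type $\cX$ exactly when it embeds in $\cX\otk K$, for some field extension $K/k$, as a $k$-subalgebra that spans over $K$. If $\cA$ spans $\cX\otk K$, then a loop algebra based on $\cA$ visibly spans $\cX\otk K(z)$. It remains only to see that the loop algebra is pfgc, and this is done by taking homogeneous components.

Section~\ref{sec:cent} contains three standard facts about centroids. In Section~\ref{sec:type} we recall the notion of type, verify that it is well defined, and prove the criterion just described (Proposition~\ref{prop:span}). The main result, Theorem~\ref{thm:main}, follows in Section~\ref{sec:perm}. We assume no result from \cite{ABP1}, and we quote only two textbook facts about extension of scalars. Section~\ref{sec:untwist} is a supplement that plays no part in the proof. There we obtain the centroid and untwisting theorems of \cite{ABP1}, again without descent, and hence the invariance of the number of steps.

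The criterion is proved by extending elements of the centroid from a subalgebra to an algebra that it spans. This device is familiar for centralizing extensions of prime associative rings (see for example \cite[Lemma~4]{L}). The closest use of it for loop algebras that we know is by Benkart and Neher \cite[\S2.3]{BN}, who start from an untwisting isomorphism and extend along it to find the centroid when the base is perfect and central. Here the extension comes first, and simplicity supplies the isomorphism. The criterion is also akin to the theorem that a finite dimensional simple algebra over an algebraically closed field is determined by its identities \cite{R,SZ}, but we do not use that theorem.

\section{Centroids and pfgc algebras}
\label{sec:cent}

In this section we fix our terminology and collect what we need about centroids.

\medskip
\noindent\textbf{Terminology and notation:}
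Throughout, $k$ is an arbitrary field. Algebras are over $k$ unless another base is named, and they need not be associative or unital. For subspaces $\cI$ and $\cJ$ of an algebra, $\cI\cJ$ is the span of the products $xy$ with $x\in\cI$ and $y\in\cJ$. An algebra $\cA$ is \emph{perfect} if $\cA\cA=\cA$. It is \emph{prime} if any two nonzero ideals have nonzero product, and \emph{semiprime} if every nonzero ideal has nonzero square. It is \emph{simple} if $\cA\cA\ne0$ and its only ideals are $0$ and $\cA$.

\begin{definition}
The \emph{centroid} $C(\cA)=C_k(\cA)$ consists of the $k$-linear maps $\chi:\cA\to\cA$ that satisfy
\begin{equation}
\label{eq:cent}
\chi(ab)=\chi(a)b=a\chi(b)\qquad(a,b\in\cA).
\end{equation}
We call $\cA$ \emph{pfgc} if it is nonzero, perfect and finitely generated as a $C(\cA)$-module. An algebra $\cE$ over a field $K$ is \emph{central} if $C_K(\cE)=K$.
\end{definition}

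The following is well known (see \cite[\S1]{EMO} and \cite[\S2]{BN}).

\begin{lemma}
\label{lem:cent}
Let $\cA$ be a nonzero perfect algebra.
\begin{itemize}
\item[(i)] $C(\cA)$ is commutative.
\item[(ii)] If $\cA$ is prime, then $C(\cA)$ is an integral domain and $\cA$ is torsion free over it.
\item[(iii)] Suppose that $\cA=\bigoplus_{h\in G}\cA_h$ is graded by an abelian group $G$. For $\chi\in C(\cA)$ and $g\in G$, let $\chi_g$ be the linear map sending each $a\in\cA_h$ to the $\cA_{g+h}$-component of $\chi(a)$. Then $\chi_g\in C(\cA)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\chi,\psi\in C(\cA)$ we have $\chi\psi(ab)=\chi(a)\psi(b)=\psi\chi(ab)$.

(ii) By \eqref{eq:cent}, the image and the kernel of $\chi\in C(\cA)$ are ideals with product zero. So $\chi$ is either zero or injective.

(iii) For $a\in\cA_h$ and $b\in\cA_{h'}$, take components of degree $g+h+h'$ in \eqref{eq:cent}.
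\end{proof}

In the setting of (iii), we call $\chi_g$ the \emph{component of degree $g$} of $\chi$, and we say that $\chi$ has \emph{degree $g$} if $\chi=\chi_g$.

\section{The type of a prime pfgc algebra}
\label{sec:type}

In this section we recall the notion of type from \cite[\S8]{ABP1}, and we show how to recognize the type without knowing the centroid.

Let $\bV$ be a variety of algebras over $k$. A \emph{$\bV$-algebra} over an extension of $k$ is an algebra over that extension which lies in $\bV$ as a $k$-algebra. The variety is \emph{homogeneous} if the multihomogeneous components of its identities are again identities.

\medskip
\noindent\textbf{Assumption:}
\textit{We fix a homogeneous variety $\bV$ over $k$ and a set $\bX$ of finite dimensional central simple $\bV$-algebras over $k$, called archetypes, such that the following hold for every field extension $K/k$.}
\begin{itemize}
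\item[(S)] Every finite dimensional semiprime $\bV$-algebra over $K$ is a direct sum of simple $K$-algebras.
\item[(A1)] If $K$ is algebraically closed, every finite dimensional central simple $\bV$-algebra over $K$ is isomorphic to $\cX\otk K$ for some $\cX\in\bX$.
\item[(A2)] If $\cX,\cX'\in\bX$ and $\cX\otk K\simeq_K\cX'\otk K$, then $\cX=\cX'$.
\end{itemize}

These are the hypotheses of \cite[Theorem~8.16]{ABP1}. They hold for Lie algebras in characteristic $0$, with one split simple Lie algebra as archetype for each connected Dynkin diagram. Other examples are the varieties of associative algebras, of alternative algebras, and of Jordan algebras in characteristic not $2$.

We quote the following two facts.
\begin{itemize}
\item[(F1)] If $K/F$ is a field extension and $\cE$ is a finite dimensional central simple $F$-algebra, then $\cE\ot_FK$ is central simple over $K$ \cite[Ch.~X, \S1, Theorem~3]{J}.
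\item[(F2)] If $k\subset F\subset K$ are fields and $\cE$ is a $\bV$-algebra over $F$, then $\cE\ot_FK$ is a $\bV$-algebra. This is the usual consequence of homogeneity \cite[\S1.4, Theorem~6 and its proof]{ZSSS}.
\end{itemize}

The next lemma is what allows the type to be defined. It is essentially \cite[Proposition~8.12]{ABP1}. We follow the argument given there, proving directly the parts that are taken from \cite{EMO}.

\begin{lemma}
\label{lem:type}
Let $\cA$ be a prime pfgc $\bV$-algebra. There is a unique $\cX\in\bX$ such that
\begin{equation}
\label{eq:type}
\cA\ot_{C(\cA)}K\simeq_K\cX\otk K
\end{equation}
for every unital $k$-algebra embedding of $C(\cA)$ in an algebraically closed field $K$. Moreover, the map $a\mapsto a\ot1$ from $\cA$ to $\cA\ot_{C(\cA)}K$ is injective.
\end{lemma}

\begin{proof}
Let $C=C(\cA)$, let $F$ be its quotient field, and put $\tA=\cA\ot_CF$. This is a finite dimensional $F$-algebra, and it contains $\cA$ by Lemma~\ref{lem:cent}(ii). It lies in $\bV$ by (F2), being a quotient of $\cA\otk F$. Clearing denominators shows that every nonzero ideal of $\tA$ meets $\cA$ in a nonzero ideal. So $\tA$ is prime, and hence simple by~(S).

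If $\theta\in C_F(\tA)$, choose $0\ne c\in C$ so that $c\theta$ maps a finite set of generators of the $C$-module $\cA$ into $\cA$. Then $c\theta$ restricts to some $d\in C$, and $\theta=d/c$. Thus $\tA$ is central.

Let $\bar F$ be an algebraic closure of $F$. By (F1), (F2) and (A1), we have $\tA\ot_F\bar F\simeq_{\bar F}\cX\otk\bar F$ for some $\cX\in\bX$. Any embedding of $C$ in an algebraically closed field $K$ extends to $\bar F$, and \eqref{eq:type} follows. Uniqueness is (A2), and the last statement holds since $\cA\subset\tA\subset\tA\ot_FK$.
\end{proof}

\begin{definition}
The archetype $\cX$ in Lemma~\ref{lem:type} is the \emph{type} $t(\cA)$ of $\cA$.
\end{definition}

\begin{definition}
Let $K/k$ be a field extension and let $\cE$ be a $K$-algebra. A \emph{spanning subalgebra} of $\cE$ is a $k$-subalgebra $\cL$ whose $K$-span $K\cL$ is $\cE$.
\end{definition}

We can now give the criterion on which our proof rests.

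\begin{proposition}
\label{prop:span}
For a pfgc algebra $\cL$ and an archetype $\cX\in\bX$, the following are equivalent:
\begin{itemize}
\item[(a)] $\cL$ is a prime $\bV$-algebra of type $\cX$.
\item[(b)] For some field extension $K/k$, $\cL$ is isomorphic to a spanning subalgebra of $\cX\otk K$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:type} shows that (a) implies (b). Conversely, let $\cL$ be a spanning subalgebra of $\cE=\cX\otk K$. Enlarging $K$, we may assume that it is algebraically closed. By (F1) and (F2), $\cE$ is a central simple $\bV$-algebra over $K$. In particular $\cL$ lies in $\bV$. If $\cI$ and $\cJ$ are nonzero ideals of $\cL$, then $K\cI$ and $K\cJ$ are nonzero ideals of $\cE$, and so $K(\cI\cJ)=\cE\cE\ne0$. Hence $\cL$ is prime and $t(\cL)$ is defined.

We claim that each $\chi\in C(\cL)$ is multiplication by a scalar in $K$. For $\alpha_i\in K$ and $x_i\in\cL$, put
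\[
u=\sum_i\alpha_ix_i\quad\text{and}\quad u'=\sum_i\alpha_i\chi(x_i).
\]
Then $u'y=u\chi(y)$ and $yu'=\chi(y)u$ for all $y\in\cL$. So if $u=0$, we have $u'\cE=\cE u'=0$, and $u'=0$ because $\cE$ is simple. Therefore $u\mapsto u'$ is a well-defined $K$-linear extension of $\chi$ to $\cE$. It satisfies \eqref{eq:cent} by bilinearity. Since $\cE$ is central, the claim follows.

The claim embeds $C(\cL)$ in $K$ as a unital $k$-subalgebra, and it gives a surjective homomorphism of $K$-algebras
\[
\cL\ot_{C(\cL)}K\longrightarrow\cX\otk K,\qquad x\ot\alpha\mapsto\alpha x.
\]
By \eqref{eq:type} the algebra on the left is isomorphic to $t(\cL)\otk K$, which is simple. So the map is an isomorphism, and $t(\cL)=\cX$ by (A2).
\end{proof}

\section{Permanence of type}
\label{sec:perm}

In this section we recall the loop construction and prove the main theorem.

For an algebra $\cA$, we write $\cA[z^{\pm1}]$ for $\cA\otk k[z^{\pm1}]$ and $az^j$ for $a\ot z^j$. The algebra $C(\cA)[z^{\pm1}]$ acts on $\cA[z^{\pm1}]$ by
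\[
(\chi z^i)\cdot(az^j)=\chi(a)z^{i+j},
\]
and these operators satisfy \eqref{eq:cent}. The class of $i\in\bbZ$ in $\bbZ_m=\bbZ/m\bbZ$ is denoted by $\modi$.

\begin{definition}
\label{def:loop}
Let $m\ge1$ and let $\Sigma=\{\cA_\modi\}_{\modi\in\bbZ_m}$ be a $\bbZ_m$-grading of an algebra $\cA$. The \emph{loop algebra} of $\Sigma$ is
\[
L(\cA,\Sigma)=L(\cA,\Sigma,z)=\bigoplus_{i\in\bbZ}\cA_\modi z^i\subset\cA[z^{\pm1}].
\]
Now let $\cL_0=\cA$ and, for $1\le p\le n$, let $\cL_p=L(\cL_{p-1},\Sigma_p,z_p)$, where $\Sigma_p$ is any $\bbZ_{m_p}$-grading of $\cL_{p-1}$. We call $\cL_n$ an \emph{$n$-step loop algebra based on $\cA$} and denote it by $L(\cA,\Sigma_1,\dots,\Sigma_n)$.
\end{definition}

The generators in the next proof are those of \cite[Lemma~4.12]{ABP1}, where they are shown to generate by descent.

\begin{lemma}
\label{lem:pfgc}
If $\cA$ is pfgc, then so is $\cL=L(\cA,\Sigma)$.
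\end{lemma}

\begin{proof}
Clearly $\cL\ne0$. From $\cA=\cA\cA$ we get $\cA_\modj=\sum_{i=0}^{m-1}\cA_\modi\cA_{\modj-\modi}$. Hence $\cA_\modj z^j=\sum_{i=0}^{m-1}(\cA_\modi z^i)(\cA_{\modj-\modi}z^{j-i})$, and $\cL$ is perfect.

Choose homogeneous generators $a_1,\dots,a_r$ of the $C(\cA)$-module $\cA$, and integers $d_s$ with $a_s\in\cA_{\bar d_s}$. Given $j\in\bbZ$ and $a\in\cA_\modj$, write $a=\sum_s\chi^{(s)}(a_s)$ with $\chi^{(s)}\in C(\cA)$. Taking components of degree $\modj$ and using Lemma~\ref{lem:cent}(iii), we may assume that $\chi^{(s)}$ has degree $\modj-\bar d_s$. Then $\chi^{(s)}z^{j-d_s}$ preserves $\cL$, so it acts as an element of $C(\cL)$, and
\[
az^j=\sum_s(\chi^{(s)}z^{j-d_s})\cdot(a_sz^{d_s}).
\]
Thus the elements $a_sz^{d_s}$ generate $\cL$ over $C(\cL)$.
\end{proof}

\begin{theorem}[Permanence of type]
\label{thm:main}
Let $\cA$ be a prime pfgc $\bV$-algebra. Then every $n$-step loop algebra $\cL$ based on $\cA$ is a prime pfgc $\bV$-algebra, and
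\[
t(\cL)=t(\cA).
\]
\end{theorem}

\begin{proof}
By induction on $n$ we may assume that $\cL=L(\cA,\Sigma)$. This algebra is pfgc by Lemma~\ref{lem:pfgc}. Let $\cX=t(\cA)$, and use Proposition~\ref{prop:span} to regard $\cA$ as a spanning subalgebra of $\cX\otk K$. With $z$ an indeterminate over $K$, we have
\[
\cL\subset\cA[z^{\pm1}]\subset\cX\otk K[z^{\pm1}]\subset\cX\otk K(z).
\]
The $K(z)$-span of $\cL$ contains $a=z^{-i}(az^i)$ for all $i\in\bbZ$ and $a\in\cA_\modi$. So it contains $\cA$, and is therefore all of $\cX\otk K(z)$. By Proposition~\ref{prop:span}, $\cL$ is a prime $\bV$-algebra of type $\cX$.
\end{proof}

\begin{remark}
Let $\pi:\Lambda\to G$ be an epimorphism of abelian groups, with $\Lambda$ torsion free, and let $\cA$ be $G$-graded. The two proofs above apply equally to the algebra $\bigoplus_{\lambda\in\Lambda}\cA_{\pi(\lambda)}z^\lambda$ studied in \cite{ABFP}. One only replaces $K(z)$ by the quotient field of the group algebra $K[\Lambda]$. So Theorem~\ref{thm:main} holds for this construction as well, even when $G$ is infinite.
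\end{remark}

\section{The centroid and untwisting}
\label{sec:untwist}

We have bypassed Theorems~6.2 and~7.1 of \cite{ABP1}, but they have other uses, and they do not require primeness. In this section we prove them too. Our only real change is Lemma~\ref{lem:onestep}, where homogeneous components take the place of base change and descent. The remaining deductions follow \cite[\S\S5--7]{ABP1}.

\medskip
\noindent\textbf{Notation:}
\textit{For the rest of the paper, $\cL=L(\cA,\Sigma_1,\dots,\Sigma_n)$, with $\cL_p$ and $m_p$ as in Definition~\ref{def:loop}.} Let
\[
S_p=k[z_1^{\pm1},\dots,z_p^{\pm1}],\qquad
I_p=\{\bi\in\bbZ^p\mid0\le i_q<m_q\text{ for }1\le q\le p\},
\]
and write $z^\bi=z_1^{i_1}\cdots z_p^{i_p}$. Then $\cL_p$ is a subalgebra of $\cA\otk S_p$, on which $C(\cA)\otk S_p$ acts as in Section~\ref{sec:perm}. We set
\[
\bC(\cL_p)=\{u\in C(\cA)\otk S_p\mid u\cdot\cL_p\subset\cL_p\}.
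\]

\begin{lemma}
\label{lem:sum}
For any algebra $\cA$ we have $\cA\otk S_p=\bigoplus_{\bi\in I_p}z^\bi\cL_p$.
\end{lemma}

\begin{proof}
For a $\bbZ_m$-grading $\Sigma$ of $\cA$ we have $z^iL(\cA,\Sigma)=\bigoplus_{j\in\bbZ}\cA_{\modj-\modi}z^j$, and so $\cA[z^{\pm1}]=\bigoplus_{i=0}^{m-1}z^iL(\cA,\Sigma)$. Applying this to $\cL_{p-1}$ and using induction on $p$, we get
\[
\cA\otk S_p=\bigoplus_{\bi\in I_{p-1}}z^\bi\cL_{p-1}[z_p^{\pm1}]
=\bigoplus_{\bi\in I_{p-1}}\bigoplus_{i=0}^{m_p-1}z^\bi z_p^i\cL_p.\qedhere
\]
\end{proof}

If $\cA$ is pfgc, Lemma~\ref{lem:cent}(iii) shows that a $\bbZ_m$-grading $\Sigma$ of $\cA$ induces a $\bbZ_m$-grading $C(\Sigma)$ of $C(\cA)$ by degree. The action of $L(C(\cA),C(\Sigma))$ clearly preserves $L(\cA,\Sigma)$.

\begin{lemma}
\label{lem:onestep}
If $\cA$ is pfgc, then every element of the centroid of $L(\cA,\Sigma)$ is given by the action of an element of $L(C(\cA),C(\Sigma))$.
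\end{lemma}

\begin{proof}
Let $D$ be this centroid and let $\theta\in D$. The algebra $L(\cA,\Sigma)$ is $\bbZ$-graded and pfgc, so by Lemma~\ref{lem:cent} the components $\theta_i$ lie in $D$ and are $D$-linear. All but finitely many of them vanish on a given finite set of generators over $D$, and hence are zero. So we may assume that $\theta$ has degree $i$.

For $a\in\cA_\modj$, write $\theta(az^j)=\chi(a)z^{i+j}$ with $\chi(a)\in\cA_{\modi+\modj}$. Since $\theta$ commutes with $z^m\in D$, the element $\chi(a)$ does not depend on the choice of $j$ in its class. The linear map $\chi$ so defined satisfies \eqref{eq:cent} because $\theta$ does. Thus $\chi$ is an element of $C(\cA)$ of degree $\modi$, and $\chi z^i$ acts as $\theta$.
\end{proof}

\begin{theorem}
\label{thm:untwist}
Suppose that $\cA$ is pfgc.
\begin{itemize}
\item[(i)] For $0\le p\le n$, the action on $\cL_p$ gives an algebra isomorphism $\gamma_p:\bC(\cL_p)\to C(\cL_p)$. If $\bC(\Sigma_p)$ is the grading of $\bC(\cL_{p-1})$ that corresponds to $C(\Sigma_p)$ under $\gamma_{p-1}$, then
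\[
\bC(\cL)=L(C(\cA),\bC(\Sigma_1),\dots,\bC(\Sigma_n)).
\]
\item[(ii)] The $m_1\cdots m_n$ monomials $z^\bi$, $\bi\in I_n$, form a basis of $C(\cA)\otk S_n$ over $\bC(\cL)$.
\item[(iii)] The map $x\ot u\mapsto u\cdot x$ is an isomorphism of $C(\cA)\otk S_n$-algebras
\[
\cL\ot_{\bC(\cL)}(C(\cA)\otk S_n)\longrightarrow\cA\otk S_n.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) An element of $\ker\gamma_p$ annihilates $\cA\otk S_p$ by Lemma~\ref{lem:sum}, so its coefficients in $C(\cA)$ are zero. Thus $\gamma_p$ is injective. The map $\gamma_0$ is the identity. Suppose that $\gamma_{p-1}$ is bijective. Then $L(\bC(\cL_{p-1}),\bC(\Sigma_p),z_p)$ is contained in $\bC(\cL_p)$, and $\gamma_p$ maps it onto $C(\cL_p)$ by Lemma~\ref{lem:onestep} for the pfgc algebra $\cL_{p-1}$. Hence $\gamma_p$ is bijective and the containment is an equality.

(ii) In view of (i), this is Lemma~\ref{lem:sum} for the base algebra $C(\cA)$.

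(iii) The map is clearly a homomorphism. By (ii), each element of its domain is uniquely of the form $\sum_{\bi\in I_n}x_\bi\ot z^\bi$ with $x_\bi\in\cL$. The image of this element is $\sum_{\bi\in I_n}z^\bi x_\bi$, so the map is bijective by Lemma~\ref{lem:sum}.
\end{proof}

We conclude by recovering the isomorphism invariants of \cite[Corollaries~8.18 and~8.19]{ABP1}.

\begin{corollary}
Let $\cL$ and $\cL'$ be loop algebras in $n$ and $n'$ steps, based on archetypes $\cX$ and $\cX'$ respectively. If $\cL\simeq_k\cL'$, then $\cX=\cX'$ and $n=n'$. In particular, in characteristic $0$, an iterated loop algebra based on a finite dimensional split simple Lie algebra determines both that Lie algebra, up to isomorphism, and the number of steps.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $t(\cL)=\cX$ and $t(\cL')=\cX'$. Condition (b) of Proposition~\ref{prop:span} is invariant under isomorphism, so $\cX=\cX'$. Since $C(\cX)=k$, Theorem~\ref{thm:untwist} shows that $S_n$ is a finitely generated module over a subalgebra isomorphic to $C(\cL)$. Hence $n$ is the transcendence degree over $k$ of the quotient field of $C(\cL)$. The same holds for $n'$ and $\cL'$, and so $n=n'$.
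\end{proof}

\end{document}
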